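\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\X{\mathcal X}
\def\S{\mathcal S}
\def\Sp{S^{N-1}}

\begin{document}

\title[The nonlinear heat equation with absorption]{Large time behavior of sign-changing solutions to the nonlinear heat equation with absorption, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of $u_t-\Delta u+|u|^\alpha u=0$ on $\R^N$, $N\ge2$, whose initial values behave like $\omega(x/|x|)|x|^{-\sigma}$ at infinity. Here $0\le\sigma\le 2/\alpha$, and $\omega$ is an arbitrary continuous function, which may change sign. We prove that for every $\alpha>0$ the generic such solution is asymptotically self-similar: each line $u_0+c(1+|x|^2)^{-\sigma/2}$ contains at most countably many exceptions.

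Exceptions do occur, and they reveal a critical exponent which does not depend on the dimension. If $\sigma<2/\alpha$ and $N\ge3$, then all solutions with real analytic $\omega\not\equiv0$ are asymptotically self-similar if and only if $\alpha\ge1$. For $\alpha<1$ there are polynomials $\omega$ for which the typical solution is chaotic. For every $\alpha>0$, self-similarity can fail even for an initial value which is smooth and exactly homogeneous outside a ball.
\end{abstract}

\subjclass[2020]{Primary 35K58, 35B40; Secondary 35C06, 35A02, 37C65}
\keywords{Heat equation, absorption, sign-changing solutions, self-similar solutions, initial trace, complexity}
\maketitle

\section{Introduction}

This paper is about the behavior as $t\to\infty$ of real-valued solutions of
\begin{equation}\label{eq}
u_t-\Delta u+|u|^\alpha u=0,\qquad (t,x)\in(0,\infty)\times\R^N,
\end{equation}
where $\alpha>0$ and, unless otherwise stated, $N\ge2$. The initial values are homogeneous at infinity and may change sign. The question is whether the solution becomes self-similar when no symmetry is imposed.

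We first fix the notation. Let $\theta(t)=(\alpha t)^{-1/\alpha}$, and let $\M$ be the set of classical solutions of \eqref{eq} with $|U(t,x)|\le\theta(t)$. By parabolic regularity, $\M$ is a compact metrizable space for locally uniform convergence. The dilations
\[
\Gamma_\lambda U(t,x)=\lambda^{2/\alpha}U(\lambda^2t,\lambda x),\qquad\lambda>0,
\]
act continuously on $\M$. Their fixed points $U=t^{-1/\alpha}g(x/\sqrt t)$ are the self-similar solutions, and $g$ is called the profile.

A bounded continuous $u_0$ gives rise to a unique bounded solution $u(t)=\S(t)u_0$, which belongs to $\M$. We denote by $\Q(u_0)\subset\M$ the set of limit points of $\Gamma_\lambda u$ as $\lambda\to\infty$. It is compact and invariant under the dilations. The solution is \emph{asymptotically self-similar} if $\Q(u_0)$ is a single point or, equivalently, if
\begin{equation}\label{ass}
t^{1/\alpha}u(t,x\sqrt t)\ \text{ converges locally uniformly on $\R^N$ as }t\to\infty.
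\end{equation}

Set $\langle x\rangle=(1+|x|^2)^{1/2}$. For $\sigma\ge0$ and $\omega\in C(\Sp)$, let
\[
\X^\sigma_\omega=\Big\{u_0\in C(\R^N);\ \lim_{|x|\to\infty}\big(|x|^\sigma u_0(x)-\omega(x/|x|)\big)=0\Big\},\qquad \X^\sigma=\bigcup_\omega\X^\sigma_\omega .
\]
With the norm $\|u_0\|=\sup\langle x\rangle^\sigma|u_0(x)|$, the set $\X^\sigma$ is a Banach space and each $\X^\sigma_\omega$ is a closed affine subspace.

For positive solutions, the study of \eqref{ass} goes back to Gmira and V\'eron \cite{GV} and to Kamin and Peletier \cite{KP}; see also \cite{H}. Sign-changing solutions with fast decay were studied in \cite{EK,EKM}. Cazenave, Dickstein, Escobedo and Weissler \cite{CDEW} considered sign-changing $\omega$. They proved \eqref{ass} when $\sigma=2/\alpha$ and $\alpha\ge2/N$, and they showed that for $\alpha<2/N$ a self-similar solution is no longer determined by $\omega$; see also \cite{CDW}.

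Two cases were left for sign-changing $\omega$:
\[
\sigma=2/\alpha\ \text{ with }\ \alpha<2/N,\qquad\text{and}\qquad \sigma<2/\alpha .
\]
Mouajria, Tayachi and Weissler \cite[Theorems 1.17 and 1.19]{MTW} treated both cases for solutions which are antisymmetric in $x_1,\dots,x_m$, with initial values modeled on $\partial_1\cdots\partial_m|x|^{-\gamma}$. This symmetry fixes the nodal hyperplanes and reduces the problem to a sector. We know of no general result without it. Our first theorem covers both cases.

\begin{theorem}\label{generic}
Let $\alpha>0$, $0\le\sigma\le2/\alpha$ and $u_0\in\X^\sigma$. For all $c\in\R$ outside a set which is at most countable, the solution with initial value $u_0+c\langle x\rangle^{-\sigma}$ is asymptotically self-similar. Moreover, the initial values of asymptotically self-similar solutions form a residual subset of $\X^\sigma$.
\end{theorem}

This is proved in Section \ref{secgeneric}. We next ask what happens when $\omega$ is prescribed. If $\sigma<2/\alpha$, the initial value of $\Gamma_\lambda u$ tends to $\pm\infty$ on the open cones
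\[
C^\pm_\omega=\{x\ne0;\ \pm\omega(x/|x|)>0\},
\]
which leads to a Cauchy problem with infinite initial values of both signs.

\begin{definition}
Let $O^+$ and $O^-$ be disjoint open subsets of $\R^N$. We denote by $\M(O^+,O^-)$ the set of $U\in\M$ such that $U(t)\to\pm\infty$ locally uniformly in $O^\pm$ as $t\to0$. If $\sigma<2/\alpha$, we set $\M_\omega=\M(C^+_\omega,C^-_\omega)$.
\end{definition}

For positive solutions, infinite initial values are part of the trace theory of Marcus and V\'eron \cite{MV}. The next result, proved in Section \ref{secfixed}, shows that $\M_\omega$ describes the possible large time behaviors. It plays the role that \cite[Theorem 1.7 and Corollary 1.8]{MTW} play when $\sigma=2/\alpha$.

\begin{theorem}\label{limitset}
Let $\alpha>0$, $0\le\sigma<2/\alpha$ and $\omega\in C(\Sp)$. Then $\Q(u_0)\subset\M_\omega$ for all $u_0\in\X^\sigma_\omega$. For all $u_0$ in a residual subset of $\X^\sigma_\omega$, the following hold.
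\begin{enumerate}
\item[(i)] For every $U\in\M_\omega$ there is $V\in\Q(u_0)$ such that $V(t)-U(t)\to0$ locally uniformly in $\R^N\setminus\{0\}$ as $t\to0$.
\item[(ii)] If $\alpha\ge2/N$, then $\Q(u_0)=\M_\omega$.
\end{enumerate}
\end{theorem}

It thus matters whether the problem with infinite initial values has a unique solution.

\begin{theorem}\label{unique}
Let $0\le\sigma<2/\alpha$, and assume one of the following.
\begin{enumerate}
\item[(i)] $\alpha\ge1$, and $\omega\not\equiv0$ is real analytic.
\item[(ii)] $\alpha\ge2/N$, $\omega$ is of class $C^1$, and $0$ is a regular value of $\omega$.
\item[(iii)] $\alpha>0$, and $C^+_\omega$, $C^-_\omega$ are the two sides of the graph of a continuous function on a hyperplane.
\end{enumerate}
Then $\M_\omega$ consists of one self-similar solution. Its profile $g$ depends only on $\alpha$ and on the sign of $\omega$, and for every $u_0\in\X^\sigma_\omega$,
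\[
t^{1/\alpha}u(t,x\sqrt t)\to g(x)\quad\text{locally uniformly as }t\to\infty .
\]
\end{theorem}

In Section \ref{secchaos} we show that the restriction $\alpha\ge1$ cannot be removed.

\begin{theorem}\label{chaos}
Let $0\le\sigma<2/\alpha$. Let $\omega$ be the restriction to $\Sp$ of one of the following polynomials in $m$ variables, where $m<N$:
\begin{enumerate}
\item[(i)] $P=\operatorname{Re}(x_1+ix_2)^n$, where $m=2$, $\alpha<1$, and $n$ is sufficiently large;
\item[(ii)] $P=x_1\cdots x_m$, where $m\ge3$ and $\alpha\le1/(13m)$.
\end{enumerate}
Set $E=\{x_1=\dots=x_m=0\}$. There exists $a>0$ such that the following holds for all $u_0$ in a residual subset of $\X^\sigma_\omega$. Given any two disjoint compact sets $K^+,K^-\subset E\setminus\{0\}$, there is $V\in\Q(u_0)$ with
\[
\lim_{t\to0}t^{1/\alpha}V(t,x)=\pm a\quad\text{for all }x\in K^\pm .
\]
In particular, \eqref{ass} fails, and $\Q(u_0)$ contains solutions which are not self-similar.
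\end{theorem}

\begin{corollary}\label{critical}
Let $N\ge3$ and $0\le\sigma<2/\alpha$. Property \eqref{ass} holds for every real analytic $\omega\not\equiv0$ and every $u_0\in\X^\sigma_\omega$ if and only if $\alpha\ge1$.
\end{corollary}

The value $1$ is the Fujita exponent $2/N$ of the plane. It appears because the zero set of an analytic function is singular in codimension two.

In \cite{CDW,MTW,VZ}, a complicated limit set comes from an initial value whose dilations have many limits. Here the dilations $\lambda^\sigma u_0(\lambda x)$ converge, and the complexity is produced by the equation.

Theorems \ref{unique}(iii) and \ref{chaos}(ii) also apply to initial values asymptotic to $\partial_1\cdots\partial_m|x|^{-\gamma}$, for which $\sigma=\gamma+m$. For such initial values, the antisymmetry in \cite[Theorem 1.19]{MTW} is not needed if $m=1$. It cannot be dropped if $3\le m<N$ and $\alpha$ is small.

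Our last result, proved in Section \ref{sechom}, shows that analyticity cannot be replaced by smoothness in Theorem \ref{unique}(i), even if the initial value is exactly homogeneous at infinity.

\begin{theorem}\label{homog}
Let $\alpha>0$ and $0\le\sigma<2/\alpha$. There exist $\omega\in C^\infty(\Sp)$ and $x_*\in\R^N$ such that, whenever $u_0$ is continuous and equal to $\omega(x/|x|)|x|^{-\sigma}$ for large $|x|$,
\[
\liminf_{t\to\infty}t^{1/\alpha}u(t,x_*\sqrt t)<0<\limsup_{t\to\infty}t^{1/\alpha}u(t,x_*\sqrt t).
\]
\end{theorem}

\begin{remark}
We do not decide whether $m=2$ is possible in Theorem \ref{chaos}(ii). We also do not address the case $\sigma>2/\alpha$. In particular, we do not settle whether \eqref{ass} holds for every compactly supported sign-changing initial value.
\end{remark}

Several ideas are borrowed. Theorem \ref{generic} is in the spirit of Hirsch's theory of monotone flows \cite{Hi}. That theory does not apply directly: when $\sigma<2/\alpha$ the dilations move the initial value out of $\X^\sigma_\omega$, and \eqref{ass} may fail on a residual subset of that space. We use instead the sliding method of \cite{BN}, with the dilation parameter as the sliding variable. Non-uniqueness in $\M_\omega$ is the analogue of fattening for mean curvature flow, where comparison with translates and the countability of exceptional levels are classical \cite{BSS,I}. The passage from an unstable self-similar solution to non-uniqueness is familiar from \cite{JS,GHLL}. The removability lemma in the appendix is a special case of the theory of \cite{BF,BP}.

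\section{Existence and uniqueness properties for infinite initial values}

In this section $N\ge1$. We write $d_O(x)=\operatorname{dist}(x,\R^N\setminus O)$. If $U,V\in\M$ and $w=(U-V)^+$, Kato's inequality gives
\begin{equation}\label{kato}
w_t-\Delta w+2^{-\alpha}w^{\alpha+1}\le0
\end{equation}
in the sense of distributions. We begin with a standard localization estimate.

\begin{lemma}\label{local}
There are $C,c>0$, depending only on $N$ and $\alpha$, with the following property. Set $\Theta(t,r)=Cr^{-2/\alpha}e^{-cr^2/t}$. If $U,V\in\M$ and $(U-V)^+\to0$ locally uniformly in an open set $O$ as $t\to0$, then
\[
(U-V)^+(t,x)\le\Theta(t,d_O(x)),\qquad t>0,\ x\in O .
\]
\end{lemma}

\begin{proof}
Let $r<d_O(x)$. For large $C_0$, the function $C_0r^{2/\alpha}(r^2-|y-x|^2)^{-2/\alpha}$ is a stationary supersolution of \eqref{kato} in $B(x,r)$, and it is infinite on the boundary. Hence $w\le Cr^{-2/\alpha}$ in $B(x,r/2)$. In this smaller ball, $w$ is a subsolution of the heat equation with zero initial value, which gives the Gaussian factor. Now let $r\to d_O(x)$.
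\end{proof}

Let $A\in(-\infty,\infty]$. We say that $U$ has \emph{initial value $\ge A$ on $O$} if $\liminf_{t\to0}\min_KU(t)\ge A$ for every compact $K\subset O$. Let $\theta_A$ be the solution of \eqref{eq} which is independent of $x$ and starts from $A$, so that $\theta_\infty=\theta$. By Lemma \ref{local}, and by a monotone limit if $A=\infty$, $U$ has initial value $\ge A$ on $O$ if and only if
\begin{equation}\label{trace}
U(t,x)\ge\theta_A(t)-\Theta(t,d_O(x)),\qquad t>0,\ x\in O .
\end{equation}
In particular, $\theta$ is the only solution with initial value $+\infty$ on $\R^N$. The corresponding upper bounds follow by changing $U$ into $-U$.

\begin{lemma}\label{closed}
Let $U_n\to U$ in $\M$. Then $U$ has initial value $\ge A$ on $O$ in each of the following cases.
\begin{enumerate}
\item[(i)] $U_n$ has initial value $\ge A$ on an open set $O_n$, and every compact subset of $O$ lies in $O_n$ for large $n$.
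\item[(ii)] There are $\tau_n\to0$ such that $\liminf_n\min_KU_n(\tau_n)\ge A$ for every compact $K\subset O$. Here $\tau_n=0$ is allowed if $U_n$ is continuous up to $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On balls compactly contained in $O$, apply \eqref{trace} to $U_n$ in case (i). In case (ii), apply it to $U_n(\tau_n+\cdot)$ with any $A'<A$. Then pass to the limit.
\end{proof}

\begin{proposition}\label{extremal}
The set $\M(O^+,O^-)$ is nonempty and compact. It has a greatest element $\overline U$ and a least element $\underline U$.
\end{proposition}

\begin{proof}
Compactness follows from Lemma \ref{closed}(i). Existence follows from Lemma \ref{closed}(ii), applied to the initial values $n\min(d_{O^+},1)-n\min(d_{O^-},1)$.

Let $h_\tau(x)=\sup U(\tau,x)$, the supremum being taken over $\M(O^+,O^-)$. This function is bounded, and it is continuous by equicontinuity. By \eqref{trace}, $h_\tau\to\pm\infty$ locally uniformly in $O^\pm$ as $\tau\to0$. Any limit point of $\S(\cdot)h_\tau$ therefore belongs to $\M(O^+,O^-)$. It dominates every element $U$, because $\S(t)h_\tau\ge U(\tau+t)$. The least element is obtained in the same way.
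\end{proof}

The solutions $\overline U$ and $\underline U$ are invariant under all isometries and dilations which preserve $O^+$ and $O^-$. In particular, they are self-similar if these sets are cones.

A function $\theta(t)w(x_1/\sqrt t)$ solves \eqref{eq} if and only if
\begin{equation}\label{ode}
w''+\tfrac y2w'+\tfrac1\alpha(1-|w|^\alpha)w=0 .
\end{equation}
For such $w$ we set $G(w)=\frac1\alpha\big(\frac{w^2}2-\frac{|w|^{\alpha+2}}{\alpha+2}\big)$ and $H=\frac12w'^2+G(w)$. Then
\begin{equation}\label{ham}
H'=-\tfrac y2w'^2 .
\end{equation}

\begin{lemma}\label{monotone}
Let $w$ solve \eqref{ode}, with $|w|\le1$ and $|w(y)|\to1$ as $|y|\to\infty$. Then either $w$ is constant or $w'$ has no zero.
\end{lemma}

\begin{proof}
Let $w'(y_0)=0$. By reflection we may assume $y_0\ge0$. If $|w(y_0)|=1$, then $w$ is constant. Otherwise \eqref{ham} gives $G(w(y))\le G(w(y_0))<G(1)$ for all $y\ge y_0$, which contradicts $|w|\to1$.
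\end{proof}

It follows that no negative singularity can hide on a hypersurface inside the positive phase.

\begin{lemma}\label{thin}
Let $S$ be a relatively closed $C^1$ hypersurface of an open set $O$. If $U\in\M$ has initial value $+\infty$ on $O\setminus S$, then it has initial value $+\infty$ on $O$.
\end{lemma}

\begin{proof}
Suppose first that $O=\R^N$ and $S=\{x_1=0\}$. The least element of $\M(\R^N\setminus S,\emptyset)$ has the form $\theta(t)w(x_1/\sqrt t)$, and $w(\pm\infty)=1$ by \eqref{trace}. Lemma \ref{monotone} gives $w\equiv1$, so that $U=\theta$.

In general, suppose that $U(t_n,x_n)\le\theta(t_n)/2$, where $t_n\to0$ and $x_n$ converges to a point of $O$. A subsequence of $t_n^{1/\alpha}U(t_nt,x_n+\sqrt{t_n}\,x)$ converges to some $V\in\M$. By Lemma \ref{closed}(i), we may assume that $V$ has initial value $+\infty$ outside a hyperplane. Thus $V=\theta$, which contradicts $V(1,0)\le\theta(1)/2$.
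\end{proof}

\begin{definition}
A point is \emph{regular} for $(O^+,O^-)$ if it is the center of a ball $B$ in which one of the following holds.
\begin{enumerate}
\item[(a)] One of the sets $B\setminus O^+$, $B\setminus O^-$ is contained in a relatively closed $C^1$ hypersurface of $B$.
\item[(b)] In some orthonormal coordinates, $O^\pm\cap B=\{x\in B;\ \pm(x_N-\varphi(x_1,\dots,x_{N-1}))>0\}$ with $\varphi$ continuous.
\end{enumerate}
We denote by $\Sigma$ the closed set of points which are not regular.
\end{definition}

\begin{proposition}\label{germ}
If $U,V\in\M(O^+,O^-)$, then $|U-V|(t,x)\le\Theta(t,\operatorname{dist}(x,\Sigma))$. In particular, $U=V$ if $\Sigma$ is empty.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, it suffices to show that $U-V\to0$ uniformly near each regular point $x_0$. In case (a), this follows from Lemma \ref{thin} and \eqref{trace}.

In case (b), write $B=B(x_0,4r)$ and $V_\varepsilon(t,x)=V(t,x+\varepsilon e_N)$, where $0<\varepsilon<r$. Every $x\in B(x_0,2r)$ satisfies $x\in O^-$ or $x+\varepsilon e_N\in O^+$. Also,
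\[
(U-V_\varepsilon)^+\le\min(U+\theta,\ \theta-V_\varepsilon).
\]
By \eqref{trace}, the left side tends to $0$ locally uniformly in $B(x_0,2r)$. By Lemma \ref{local}, it is therefore at most $\Theta(t,r)$ in $B(x_0,r)$. Let $\varepsilon\to0$, and then exchange $U$ and $V$.
\end{proof}

\section{Generic self-similar asymptotic behavior}\label{secgeneric}

The goal of this section is Theorem \ref{generic}. If $\sigma=2/\alpha$, we let $\M_\omega$ be the set of $U\in\M$ such that $U(t)\to\omega(x/|x|)|x|^{-2/\alpha}$ locally uniformly in $\R^N\setminus\{0\}$ as $t\to0$. By \eqref{trace}, applied on small balls, this convergence is uniform with respect to $U\in\M_\omega$.

For every $\sigma\le2/\alpha$, the set $\M_\omega$ is compact and invariant under the dilations, and Lemma \ref{closed}(ii) gives
\begin{equation}\label{incl}
\Q(u_0)\subset\M_\omega\qquad\text{for all }u_0\in\X^\sigma_\omega .
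\end{equation}
Let $U\in\M_\omega$, $\xi\in\Sp$ and $r\to\infty$. Using $U(1,r\xi)=r^{-2/\alpha}\Gamma_rU(r^{-2},\xi)$ when $\sigma=2/\alpha$, and \eqref{trace} when $\sigma<2/\alpha$, we find
\begin{equation}\label{far}
\begin{cases}
r^{2/\alpha}U(1,r\xi)\to\omega(\xi)&\text{if }\sigma=2/\alpha,\\
U(1,r\xi)\to\pm\theta(1)&\text{if }\sigma<2/\alpha\text{ and }\pm\omega(\xi)>0 .
\end{cases}
\end{equation}

The main step is to order two limit sets completely. The comparison principle alone only orders limits taken along the same sequence of dilations.

\begin{proposition}\label{order}
Let $0\le\sigma\le2/\alpha$, $u_0\in\X^\sigma_\omega$ and $u_0'\in\X^\sigma_{\omega'}$. Suppose that $u_0\le u_0'$ and that $\omega<\omega'$ everywhere. Then $V(1)\le V'(1)$ for all $V\in\Q(u_0)$ and all $V'\in\Q(u_0')$.
\end{proposition}

\begin{proof}
The open sets $\{\omega<0\}$ and $\{\omega'>0\}$ cover $\Sp$. Suppose that $\sigma<2/\alpha$ and that they are disjoint. Then one of them is the whole sphere. By Lemma \ref{thin}, either $\M_\omega=\{-\theta\}$ or $\M_{\omega'}=\{\theta\}$, and the conclusion is clear.

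We exclude this case from now on, and set $\mathcal P=\M_\omega\times\M_{\omega'}$. By \eqref{far},
\begin{equation}\label{distinct}
V(1)\not\equiv V'(1)\qquad\text{for all }(V,V')\in\mathcal P .
\end{equation}
Moreover, $(V-V')^+\to0$ locally uniformly in $\R^N\setminus\{0\}$. When $\sigma<2/\alpha$, this is because every $x\ne0$ lies in $C^-_\omega$ or in $C^+_{\omega'}$. Hence
\begin{equation}\label{gauss}
(V-V')^+(t,x)\le\Theta(t,|x|)\qquad\text{for all }(V,V')\in\mathcal P .
\end{equation}

Set $b=2+1/\alpha$ and $Z(t,x)=t(t+|x|^2)^{-b}$. Then $\Gamma_\mu Z=\mu^{-2}Z$, and
\[
Z_t-\Delta Z\ge(t+|x|^2)^{-b}\Big(1-\frac{(4b^2+5b)t}{t+|x|^2}\Big)\ge0\qquad\text{for }|x|\ge R\sqrt t,
\]
where $R^2=4b^2+5b$. Define
\[
\nu(V,V')=\sup_{x\in\R^N}\frac{(V-V')^+(1,x)}{Z(1,x)} .
\]
By \eqref{gauss}, $\nu$ is finite and continuous on the compact set $\mathcal P$.

\smallskip
\textbf{Step 1: ordered pairs are attracting.} We claim that there are $\varepsilon_0>0$ and $\mu_0>1$ such that, on $\mathcal P$,
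\begin{equation}\label{contract}
\nu(V,V')\le\varepsilon_0\quad\Longrightarrow\quad\nu(\Gamma_{\mu_0}V,\Gamma_{\mu_0}V')\le\tfrac12\nu(V,V').
\end{equation}
Fix $C_1\ge2$ with $e^\Delta Z(1)\le C_1Z(2)$. Set $\mu_0^2=2C_1$ and
\[
D=\{(t,x);\ 2\le t\le\mu_0^2,\ |x|\le R\sqrt t\}.
\]
If $\nu(V,V')=0$, then $V<V'$ on $D$, by \eqref{distinct} and the strong maximum principle. Since $\mathcal P$ and $D$ are compact, there is $\varepsilon_0>0$ such that $V<V'$ on $D$ whenever $\nu(V,V')\le\varepsilon_0$.

For such a pair, $w=(V-V')^+$ is a bounded subsolution of the heat equation for $t\ge1$, so that $w(2)\le C_1\nu Z(2)$. Also $w=0$ on $D$. The maximum principle in the region $2\le t\le\mu_0^2$, $|x|\ge R\sqrt t$ now gives $w(\mu_0^2)\le C_1\nu Z(\mu_0^2)$. Since $C_1\mu_0^{-2}=1/2$, this is \eqref{contract}.

\smallskip
\textbf{Step 2: sliding.} Let $u,u'$ be the two solutions, and let $\mathcal K\subset\mathcal P$ be the set of limit points of $(\Gamma_\lambda u,\Gamma_\lambda u')$ as $\lambda\to\infty$. Set
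\[
h(\mu)=\max_{(V,V')\in\mathcal K}\nu(\Gamma_\mu V,V'),\qquad\mu>0 .
\]
This function is continuous, and $h(1)=0$ because $u\le u'$.

Applying $\Gamma_{\mu_0}$ to both components maps $\mathcal K$ onto itself, and the dilations commute. By \eqref{contract}, $h(\mu)\le\varepsilon_0$ therefore implies $h(\mu)\le h(\mu)/2$, that is, $h(\mu)=0$. So $h$ takes no value in $(0,\varepsilon_0]$, and by continuity $h\equiv0$.

\smallskip
\textbf{Step 3: trapping.} Fix $V\in\Q(u_0)$, and choose $V''$ with $(V,V'')\in\mathcal K$. Define
\[
n(W)=\sup_{\mu>0}\nu(\Gamma_\mu V,W),\qquad W\in\M_{\omega'} .
\]
Since $\nu$ is uniformly continuous, $n$ is continuous. It has the following properties.
\begin{enumerate}
\item[(a)] $n(V'')=0$, by Step 2.
\item[(b)] If $n(W)=0$, then $n(\Gamma_\mu W)=0$ for all $\mu\ge1$, by comparison.
\item[(c)] If $n(W)\le\varepsilon_0$, then $n(\Gamma_{\mu_0}W)\le n(W)/2$, by \eqref{contract}.
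\end{enumerate}
We extend $n$ to a continuous function on $\M$.

Suppose that $n(V')>\varepsilon$ for some $V'\in\Q(u_0')$ and some $\varepsilon\in(0,\varepsilon_0]$. Take $\lambda_j\to\infty$ with $\Gamma_{\lambda_j}u'\to V''$. For large $j$, let $\lambda_j'$ be the first $\lambda>\lambda_j$ at which $n(\Gamma_\lambda u')=\varepsilon$. Along a subsequence, $\Gamma_{\lambda_j'}u'\to W\in\M_{\omega'}$ and $\lambda_j'/\lambda_j\to\mu\in[1,\infty]$. Then $n(W)=\varepsilon$.

If $\mu<\infty$, then $W=\Gamma_\mu V''$, and $n(W)=0$ by (a) and (b). If $\mu=\infty$, then $n(\Gamma_{1/\mu_0}W)\le\varepsilon$ by the choice of $\lambda_j'$, and $n(W)\le\varepsilon/2$ by (c). Both are contradictions. Thus $n=0$ on $\Q(u_0')$, which proves the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{generic}]
Let $u_0^c=u_0+c\langle x\rangle^{-\sigma}$. For $y\in\mathbb Q^N$, let $f_y^-(c)$ and $f_y^+(c)$ be the minimum and the maximum of $V(1,y)$ over $V\in\Q(u_0^c)$. By Proposition \ref{order},
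\[
f_y^-(c)\le f_y^+(c)\le f_y^-(c')\qquad\text{for }c<c' .
\]
The functions $f_y^+$ are thus nondecreasing, and all of them are continuous outside one countable set. For $c$ outside this set,
\begin{equation}\label{osc}
f_y^+(c+\delta)-f_y^-(c-\delta)\le f_y^+(c+\delta)-f_y^+(c-2\delta)\to0\quad\text{as }\delta\downarrow0 .
\end{equation}

If $\|v_0-u_0^c\|\le\delta$, then $u_0^{c-\delta}\le v_0\le u_0^{c+\delta}$. The oscillation of $V(1,y)$ over $V\in\Q(v_0)$ is then bounded by the left side of \eqref{osc}. Taking $v_0=u_0^c$, we see that $V(1)$ is the same for all $V\in\Q(u_0^c)$, which is \eqref{ass}.

The same bound shows that, for each $y\in\mathbb Q^N$ and each integer $j\ge1$, the set of $v_0\in\X^\sigma$ for which this oscillation is less than $1/j$ has dense interior. On the intersection of these sets, \eqref{ass} holds.
\end{proof}

\section{Asymptotic behavior for a prescribed $\omega$}\label{secfixed}

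From now on $\sigma<2/\alpha$, and we set $\delta=2/\alpha-\sigma$. We write $D_\lambda u_0(x)=\lambda^{2/\alpha}u_0(\lambda x)$ for the initial value of $\Gamma_\lambda u$, and we regard $\omega$ as a function of degree zero on $\R^N\setminus\{0\}$. For $u_0\in\X^\sigma_\omega$,
\begin{equation}\label{data}
D_\lambda u_0(x)=\lambda^\delta|x|^{-\sigma}\big(\omega(x)+o(1)\big)\quad\text{as }\lambda\to\infty,
\end{equation}
locally uniformly in $\R^N\setminus\{0\}$.

\begin{proof}[\bf Proof of Theorem \ref{limitset}]
The inclusion is \eqref{incl}. For $U\in\M_\omega$ and an integer $n\ge1$, let $\mathcal G(U,n)$ be the set of $v_0\in\X^\sigma_\omega$ whose solution $v$ satisfies, for some $\lambda>n$,
\[
|\Gamma_\lambda v-U|<\Theta(t,|x|)+1/n\quad\text{on}\quad Q_n=\{1/n\le t\le n,\ 1/n\le|x|\le n\}.
\]
This set is open, since $\S(t)$ is a contraction in the supremum norm. We show that it is dense.

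Fix $u_0\in\X^\sigma_\omega$ and $\varepsilon>0$. Choose $\rho>0$ so small that the annulus $A=\{\rho<|x|<1/\rho\}$ satisfies $\Theta(t,d_A(x))\le\Theta(t,|x|)+1/(2n)$ on $Q_n$. Let $\chi$ be continuous, with $0\le\chi\le1$, equal to $1$ on $A\cap\{|\omega|\le\varepsilon\}$, and with compact support in $\{x\ne0;\ |\omega|\le2\varepsilon\}$. Define $\tau_\lambda$ by $\theta(\tau_\lambda)=\lambda^{\delta/2}$, and $v_0^\lambda\in\X^\sigma_\omega$ by
\[
D_\lambda v_0^\lambda=(1-\chi)D_\lambda u_0+\chi\,U(\tau_\lambda).
\]
By \eqref{data}, $\|v_0^\lambda-u_0\|\le2\varepsilon+o(1)$ as $\lambda\to\infty$.

Let $V$ be a limit point of $\S(\cdot)D_\lambda v_0^\lambda$. Both $D_\lambda u_0$ and $U(\tau_\lambda)$ tend to $\pm\infty$ locally uniformly in $C_\omega^\pm$. Hence $V\in\M_\omega$, and by \eqref{trace}, $V-U\to0$ locally uniformly in $\{\omega\ne0\}$ as $t\to0$.

On $A\cap\{|\omega|<\varepsilon\}$ we have $D_\lambda v_0^\lambda=U(\tau_\lambda)$. Applying Lemma \ref{local} and letting $\lambda\to\infty$, we see that $V-U\to0$ locally uniformly in this set too. A second application of Lemma \ref{local} gives $|V-U|\le\Theta(t,d_A(x))$. Therefore $v_0^\lambda\in\mathcal G(U,n)$ for some arbitrarily large $\lambda$, and $\mathcal G(U,n)$ is dense.

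Let $(U_j)$ be a dense sequence in $\M_\omega$, and let $u_0$ belong to the residual set $\bigcap_{j,n}\mathcal G(U_j,n)$. For each $j$ there is $V_j\in\Q(u_0)$ with $|V_j-U_j|\le\Theta(t,|x|)$. By compactness, for every $U\in\M_\omega$ there is $V\in\Q(u_0)$ with $|V-U|\le\Theta(t,|x|)$. This proves (i). If $\alpha\ge2/N$, then Lemma \ref{remov}, with $\Sigma=\{0\}$ and $k=N$, gives $V=U$. This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{unique}]
By Proposition \ref{extremal} and \eqref{incl}, it suffices to show that $\overline U=\underline U$. Let $\Sigma$ be the set of points which are not regular for $(C^+_\omega,C^-_\omega)$.

In case (iii), $\Sigma$ is empty and Proposition \ref{germ} applies. In case (ii), $\Sigma\subset\{0\}$, and we conclude by Proposition \ref{germ} and Lemma \ref{remov} with $k=N$.

In case (i) we use two facts from \cite{BM}. First, the zero set of $\omega$ is an analytic hypersurface of $\Sp$ outside a compact subanalytic set $Y$ of dimension at most $N-3$, which is empty if $N=2$. Second, by the uniformization theorem, $Y$ is the image under an analytic map of a compact manifold of dimension at most $N-3$. In particular, $Y$ can be covered by $O(r^{3-N})$ balls of radius $r$, for $r\le1$.

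Near a zero outside $Y$, the function $\omega$ has a constant strict sign on each side of the hypersurface. The corresponding points of $\R^N$ are regular, of type (a) if the two signs agree and of type (b) otherwise. Hence $\Sigma$ is contained in the closed cone $\Sigma'$ generated by $Y$, vertex included. For $r\le1\le R$, the $r$-neighborhood of $\Sigma'$ has volume at most $CR^{N-2}r^2$ in $B(0,R)$. Thus $\Sigma'$ satisfies \eqref{tube} with $k=2$. Since $\alpha\ge1$, Proposition \ref{germ} and Lemma \ref{remov} give $\overline U=\underline U$.
\end{proof}

\section{Chaotic asymptotic behavior}\label{secchaos}

We first work in $\R^m$, with the weight $K(y)=e^{|y|^2/4}$. We denote by $H^1(K)$ the closure of $C_c^\infty(\R^m)$ for the norm $(\int(|\nabla\psi|^2+\psi^2)K)^{1/2}$. For a homogeneous polynomial $P$ of positive degree, we set $\M_P=\M(\{P>0\},\{P<0\})$.

\begin{lemma}\label{stable}
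Suppose that $\M_P$ has only one element $U=t^{-1/\alpha}g(x/\sqrt t)$. Then
\begin{equation}\label{form}
\int_{\R^m}\Big(|\nabla\psi|^2-\frac1\alpha\psi^2+(\alpha+1)|g|^\alpha\psi^2\Big)K\,dy\ge0\qquad\text{for all }\psi\in H^1(K).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise the operator $-\Delta-\frac y2\cdot\nabla-\frac1\alpha+(\alpha+1)|g|^\alpha$ has a negative first Dirichlet eigenvalue in some ball $B(0,R)$. Let $\psi>0$ be the eigenfunction, extended by zero. The derivative of $s\mapsto|s|^\alpha s$ is uniformly continuous on bounded sets. Hence, for small $\varepsilon>0$,
\[
W(t,x)=t^{-1/\alpha}(g+\varepsilon\psi)(x/\sqrt t)
\]
is a subsolution of \eqref{eq} in $\{|x|<R\sqrt t\}$.

By comparison, first with $U$ on $\R^m$ and then with $W$ in that region, we have $\S(t)W(\tau)\ge W(\tau+t)$. Since $W(\tau)=U(\tau)$ for $|x|\ge R\sqrt\tau$, Lemma \ref{closed} shows that any limit point of $\S(\cdot)W(\tau)$ as $\tau\to0$ belongs to $\M_P$. This limit point dominates $W$, so it differs from $U$, a contradiction.
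\end{proof}

\begin{proposition}\label{nonunique}
In both cases of Theorem \ref{chaos}, $\M_P$ has more than one element.
\end{proposition}

\begin{proof}
\textbf{Case (i).} Suppose that $\M_P$ is a single point, with profile $g_n$, for infinitely many $n$. By uniqueness, $g_n$ is odd with respect to each of the $n$ nodal lines of $P$, and so it vanishes on them. The $g_n$ are locally equicontinuous, hence $g_n\to0$ locally uniformly.

Passing to the limit in \eqref{form} for $\psi\in C_c^\infty$, we obtain $\int|\nabla\psi|^2K\ge\frac1\alpha\int\psi^2K$ on $H^1(K)$. In dimension two, $\psi=e^{-|y|^2/4}$ satisfies $\int|\nabla\psi|^2K=\int\psi^2K$. This contradicts $\alpha<1$.

\smallskip
\textbf{Case (ii).} We compare with a product of one-dimensional solutions. By Proposition \ref{germ} in dimension one, there is a unique solution $\theta(t)w(x/\sqrt t)$ with initial value $\pm\infty$ on $\pm(0,\infty)$. The function $w$ is odd, $w(\infty)=1$, and $w'>0$ by Lemma \ref{monotone}. Set
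\[
q=\frac{1-|w|^\alpha}\alpha,\qquad\text{so that}\qquad0\le q\le\log\frac1{|w|} .
\]

By \eqref{ode}, $(Kw')'=-Kqw\le0$ for $y>0$. Thus $0<Kw'\le w'(0)$. It follows that $q=O(1/K)$ and $w''=O(|y|/K)$ at infinity, so that $w'\in H^1(K)$. Differentiating \eqref{ode} gives
\[
w'''+\tfrac y2w''+\big((1+\alpha)q-\tfrac12\big)w'=0 .
\]
Multiplying by $Kw'$ and integrating, we obtain
\begin{equation}\label{kinetic}
\frac{\int w''^2K}{\int w'^2K}=(1+\alpha)\ell-\frac12,\qquad\text{where}\quad\ell=\frac{\int qw'^2K}{\int w'^2K} .
\end{equation}

We next bound $\ell$. By \eqref{ham}, and since $\frac y2e^{-y^2/4}\le\frac12$,
\[
\tfrac12w'(0)^2=G(1)+\int_0^\infty\tfrac y2w'^2\le\tfrac14+\tfrac12w'(0).
\]
Hence $w'(0)\le(1+\sqrt3)/2$. Moreover,
\[
\int_0^\infty qw'^2K\le w'(0)\int_0^1\log\frac1s\,ds=w'(0),\qquad1=\Big(\int_0^\infty w'\Big)^2\le\sqrt\pi\int_0^\infty w'^2K .
\]
Therefore $\ell^2\le\pi w'(0)^2<6$.

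Suppose now that $\M_P=\{U\}$, with profile $g$. Set $W(t,x)=\theta(t)\prod_{i=1}^mw(x_i/\sqrt t)$. We have $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[0,1]$. Applied to $a_i=w(x_i/\sqrt t)^\alpha$, this shows that $W$ is a supersolution of \eqref{eq} in the sector $\{x_1,\dots,x_m>0\}$.

The solution $\S(t)W(\tau)$ is odd in each variable, so comparison in the sector gives $|\S(t)W(\tau)|\le|W(\tau+t)|$. By Lemma \ref{closed} and uniqueness, it tends to $U$ as $\tau\to0$. Consequently,
\[
(\alpha+1)|g(y)|^\alpha\le\Big(1+\frac1\alpha\Big)\prod_{i=1}^m\big(1-\alpha q(y_i)\big).
\]

Take $\psi(y)=\prod_iw'(y_i)$ in \eqref{form}. We use \eqref{kinetic} and the inequality $(1-s)^m\le1-ms+\binom m2s^2$, valid for $0\le s\le1$. This gives
\begin{align*}
0&\le m\Big((1+\alpha)\ell-\frac12\Big)-\frac1\alpha+\Big(1+\frac1\alpha\Big)(1-\alpha\ell)^m\\
&\le1-\frac m2+3m(m-1)\alpha(1+\alpha).
\end{align*}
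If $m\ge3$ and $\alpha\le1/(13m)$, the last term is less than $(m-1)/4$, which is at most $m/2-1$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{chaos}]
The elements of $\M_P$, regarded as functions on $\R^N$, belong to $\M_\omega$. By Proposition \ref{nonunique}, the extremal elements of $\M_\omega$ are therefore distinct. They are self-similar, so $\overline U>\underline U$ everywhere by the strong maximum principle.

Both are invariant under translations along $E$. A reflection which fixes $E$ and changes the sign of $P$ transforms $\overline U$ into $-\underline U$. Hence there is $a>0$ such that
\[
\overline U(t,x)=at^{-1/\alpha},\qquad\underline U(t,x)=-at^{-1/\alpha},\qquad x\in E .
\]

Let $u_0$ belong to the residual set of Theorem \ref{limitset}. Given $K^\pm$, choose a continuous $\chi$ with values in $[0,1]$, equal to $1$ near $K^+$ and to $0$ near $K^-$. Let $U$ be a limit point of
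\[
\S(\cdot)\big[\chi\overline U(\tau)+(1-\chi)\underline U(\tau)\big]\qquad\text{as }\tau\to0 .
\]
By Lemma \ref{closed}, $U\in\M_\omega$. By Lemma \ref{local}, $U-\overline U\to0$ on $K^+$ and $U-\underline U\to0$ on $K^-$ as $t\to0$. Theorem \ref{limitset}(i) provides $V\in\Q(u_0)$ with the same properties.

Finally, take $K^+=\{x\}$ and $K^-=\{2x\}$. For a self-similar $V$, the limits of $t^{1/\alpha}V(t,\cdot)$ at $x$ and at $2x$ would coincide. So $V$ is not self-similar, and \eqref{ass} fails.
\end{proof}

Corollary \ref{critical} follows from Theorems \ref{unique}(i) and \ref{chaos}(i).

\section{Case of homogeneous initial values}\label{sechom}

We now prove Theorem \ref{homog}. The function $\omega$ will be made of successive generations of thin stripes, of alternating signs and rapidly decreasing heights. Each generation takes control of the solution once the dilations have made it large, but it is thin enough to be overruled by the next one.

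Let $\vartheta(x)\in[0,\pi]$ be the angle between $x$ and $e_N$, and let $I=(\pi/4,3\pi/4)$. For $J\subset I$, set $C(J)=\{x\ne0;\ \vartheta(x)\in J\}$. Fix $x_*=Re_1$, with $R$ so large that $\Theta(1,R/2)<\theta(1)/4$. We call an open set $J\subset I$ \emph{decisive} if
\begin{equation}\label{win}
U(1,x_*)>\theta(1)/2
\end{equation}
for every $U\in\M(C(J),\emptyset)$. By \eqref{trace}, $I$ is decisive.

\begin{lemma}\label{stripes}
Let $J$ be decisive. There is a finite union $T\subset J$ of disjoint closed intervals, with interior $T^\circ$, such that
\begin{enumerate}
\item[(i)] $J\setminus T$ is decisive;
\item[(ii)] \eqref{win} holds for every $U\in\M(C(T^\circ),\emptyset)$ with initial value $\ge0$ on $C(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{$\mu$-grid} we mean an isometric copy of $\{x;\ \operatorname{dist}(x_1,l\mathbb Z)\le\mu l\}$, where $1/2\le l\le2$. There is $\mu\in(0,1/2)$ such that $V(1,0)>0$ for every $V\in\M$ with initial value $+\infty$ outside a $\mu$-grid. Indeed, otherwise we could let $\mu\to0$ and obtain a solution with $V(1,0)\le0$ and with initial value $+\infty$ outside a locally finite family of parallel hyperplanes. By Lemma \ref{thin} such a solution is $\theta$, a contradiction.

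Fix this $\mu$. Let $T_n$ be the union of those intervals $[(j-\mu)/n,(j+\mu)/n]$, $j\in\mathbb Z$, which are contained in $J$. Suppose that (i) or (ii) fails for every $T_n$. Along a subsequence the same property fails, and we obtain solutions $U_n\to U$ as in that property, with $U_n(1,x_*)\le\theta(1)/2$.

Let $B\subset C(J)$ be a closed ball with center $x_0$ and radius at most $|x_0|/2$. Set $t_n=|x_0|^2/n^2$. We claim that
\begin{equation}\label{claim}
\liminf_{n\to\infty}\ t_n^{1/\alpha}\min_BU_n(t_n)>0 .
\end{equation}
If not, there are points $x_n\in B$ such that a subsequence of $t_n^{1/\alpha}U_n(t_nt,x_n+\sqrt{t_n}\,x)$ converges to some $V\in\M$ with $V(1,0)\le0$. Since $|\nabla\vartheta|=1/|x|$, we may assume that the rescaled sets $(C(T_n)-x_n)/\sqrt{t_n}$ converge locally to a $\mu$-grid.

If it is (i) which fails, then $V$ has initial value $+\infty$ outside this grid. This contradicts the choice of $\mu$. If it is (ii), then $V$ has initial value $+\infty$ in the interior of the grid and initial value $\ge0$ on $\R^N$. So $V\ge0$ by \eqref{trace}, and $V>0$ by the strong maximum principle, again a contradiction. This proves \eqref{claim}.

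By \eqref{claim} and Lemma \ref{closed}(ii), $U$ has initial value $+\infty$ on $C(J)$. Since $U(1,x_*)\le\theta(1)/2$, this contradicts the fact that $J$ is decisive.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{homog}]
Let $J_0=I$. Given a decisive set $J_n$, let $T_n\subset J_n$ now denote the set provided by Lemma \ref{stripes}, and put $J_{n+1}=J_n\setminus T_n$. Choose a smooth function $\eta_n\ge0$ which is positive exactly on $T_n^\circ$. Let $\chi\ge0$ be smooth on $\R^N$, zero near the origin and equal to $|x|^{-\sigma}$ for $|x|\ge1$. With numbers $\varepsilon_j>0$ to be chosen, set
\[
\omega_n=\sum_{j=0}^n(-1)^j\varepsilon_j\,\eta_j\circ\vartheta,\qquad u^n(t)=\S(t)(\chi\omega_n).
\]

The function $(-1)^n\omega_n$ is nonnegative on $C(J_n)$ and positive on $C(T_n^\circ)$. Hence, by Lemma \ref{closed}, every limit point of $(-1)^n\Gamma_\lambda u^n$ satisfies the hypotheses of Lemma \ref{stripes}(ii). There is thus $\lambda_n>n$ with
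\[
(-1)^n\Gamma_{\lambda_n}u^n(1,x_*)>\theta(1)/2 .
\]
We choose the $\varepsilon_j$ successively, so small that $\|\omega_j-\omega_{j-1}\|_{C^j}\le2^{-j}$ and that these strict inequalities, for $n<j$, remain true for $u^j$. Then $\omega_n\to\omega$ in $C^\infty(\Sp)$, and the solution $u^*(t)=\S(t)(\chi\omega)$ satisfies
\[
(-1)^n\Gamma_{\lambda_n}u^*(1,x_*)\ge\theta(1)/2\qquad\text{for all }n .
\]

Let $u_0$ be as in the theorem. For large $\lambda$, the initial values of $\Gamma_\lambda u$ and $\Gamma_\lambda u^*$ agree in $B(x_*,R/2)$. By Lemma \ref{local}, their values at $(1,x_*)$ differ by less than $\theta(1)/4$. Therefore $(-1)^n\Gamma_{\lambda_n}u(1,x_*)\ge\theta(1)/4$ for large $n$, which proves the theorem.
\end{proof}

\section{Appendix}

The following removability lemma was used in Section \ref{secfixed}. We include a direct proof.

\begin{lemma}\label{remov}
Let $\Sigma\subset\R^N$ be closed, $d(x)=\operatorname{dist}(x,\Sigma)$ and $\zeta(x)=e^{-\langle x\rangle}$. Suppose that, for some $k\ge2/\alpha$,
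\begin{equation}\label{tube}
\int_{\{d\le r\}}\zeta\,dx\le Cr^k\qquad\text{for all }r>0 .
\end{equation}
If $U,V\in\M$ and $|U-V|\le\Theta(t,d(x))$, then $U=V$.
\end{lemma}

\begin{proof}
Let $w=(U-V)^+$ and $M(t)=\int w(t)\zeta$. A dyadic decomposition and \eqref{tube} give, for $R\ge1$ and $0<t\le1$,
\[
\int_{\{d>R\sqrt t\}}w(t)\zeta\le Ct^{\frac k2-\frac1\alpha}\sum_{j\ge0}(2^jR)^{k-\frac2\alpha}e^{-c4^jR^2}\le\epsilon(R),
\]
where $\epsilon(R)\to0$ as $R\to\infty$. Together with $w\le2\theta$ and \eqref{tube}, this shows that $M$ is bounded on $(0,1]$.

Since $|\Delta\zeta|\le C\zeta$, inequality \eqref{kato} yields
\[
M'+2^{-\alpha}\int w^{\alpha+1}\zeta\le CM .
\]
Hence $e^{-Ct}M$ is nonincreasing, the limit $M_0=M(0+)$ exists, and $\int_0^1\!\int w^{\alpha+1}\zeta<\infty$.

Suppose that $M_0>0$, and choose $R$ with $\epsilon(R)\le M_0/4$. For small $t$, the integral of $w(t)\zeta$ over $\{d\le R\sqrt t\}$ is at least $M_0/2$. H\"older's inequality and \eqref{tube} then give
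\[
\int w(t)^{\alpha+1}\zeta\ge ct^{-k\alpha/2}\ge c/t,
\]
which is not integrable at $0$. Thus $M_0=0$, so that $M\equiv0$ and $U\le V$. By symmetry, $U=V$.
\end{proof}

\end{document}
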